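\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\coh}{\ket{\{\alpha\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Multiphoton-added coherent pulses with arbitrary mode mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photons added to a coherent pulse can make it sub-Poissonian and squeeze one of its quadratures. In practice, the added wavepackets differ from the pulse and from each other. The tolerance to such mismatch is known for one added photon. Here, we determine it for any number $m$ of photons, including propagation loss. For arbitrary errors in timing, duration and envelope shape, we prove that the state is sub-Poissonian to all orders. We also prove that it is squeezed whenever each photon would produce squeezing on its own, a threshold that is sharp and independent of $m$. We bound the amount of squeezing in terms of the worst overlap, and in terms of the fidelity with the ideal state. Mismatch in the temporal phase behaves differently. Sub-Poissonian statistics are then guaranteed if and only if $m\le5$, and the squared overlap needed to guarantee squeezing grows linearly with $m$.
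\end{abstract}

\maketitle

\section{Introduction}

Photon addition is one of the simplest ways to turn laser light into nonclassical light. Agarwal and Tara introduced the photon-added coherent (PAC) states $\hat a^{\dagger m}\ket{\alpha}$ and described their sub-Poissonian statistics and squeezing~\cite{Agarwal91}. Later studies treated their higher-order nonclassicality~\cite{Lee09}, their generating functions~\cite{Barnett18} and their use in sensing~\cite{Braun14}. Multimode theory has addressed the addition of one photon to a Gaussian state~\cite{Walschaers17}, the mode selectivity of the process~\cite{Roeland22}, and the computation of counting statistics for photon-added Gaussian states~\cite{Fitzke23}. Experiments have progressed from one added photon~\cite{Zavatta04} to three~\cite{Fadrny24}, and generation without post-selection has been proposed~\cite{Uria26}.

These experiments use pulses, whose profiles are never exactly matched. Francis and Tame~\cite{Francis20} analysed this problem for one added photon with an arbitrary delay and bandwidth. They showed that the state is always sub-Poissonian, and that it is squeezed when the overlap $\sigma$ of the photon with the coherent amplitude satisfies $|\sigma|^2>1$. They left open the multiphoton case, as well as the connection between fidelity and squeezing. With several photons there is a new difficulty: they interfere with each other, so that even the norm of the state is a sum of permanents. General formulas allow a given configuration to be evaluated, but we know of no earlier guarantee that holds for all mismatches and all photon numbers.

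In this work, we prove such guarantees. They are listed in Table~\ref{tab}. When the wavepackets share a temporal phase, as in Ref.~\cite{Francis20}, both single-photon conclusions hold for every $m$, with no change in the threshold. The first is strengthened to all orders, and the second to every in-phase local oscillator that overlaps an added photon. Without a common phase both conclusions fail, and we determine where.

\begin{table}[b]
\caption{Conditions that guarantee nonclassical behaviour, at any nonzero transmission. Here $s$ is the smallest squared overlap of an added photon with the coherent amplitude, and $F$ is the fidelity with the ideal state before loss. The factor $\Lambda_m$, defined in Eq.~\eqref{fid}, tends to 1 for a bright pulse.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
 & $m=1$~\cite{Francis20} & Any $m$, common phase & Any $m$, arbitrary phases\\ \hline
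Sub-Poissonian & always & always, to all orders & always if and only if $m\le5$\\
Squeezed, from overlap & $s>1$ & $s>1$ & $s\ge 8m$ (while $s=m/\e$ is not enough)\\
Squeezed, from fidelity & -- & $F>2^{-m}\Lambda_m$ & $F>(1-\frac1{2m})\Lambda_m$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Our approach is to treat the norm of the state as a monomer--dimer partition function. Sums over matchings are familiar in Gaussian quantum optics~\cite{Quesada19,Bradler19,Cardin22}. What we use here is that timing and bandwidth errors leave all the weights nonnegative. This gives access to two tools from statistical mechanics: the Heilmann--Lieb theorem on zeros~\cite{HL72}, and the Bochner method for variance bounds~\cite{Boudou06,ChenWang26}. We reproduce the arguments needed from both.

Section II sets up the model. Section III treats the photon number and its correlations, Section IV the quadratures, and Section V the fidelity. Section VI concludes. The two supporting proofs are given in the appendices.

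\section{Model and Preliminaries}

\subsection{Multiphoton-added coherent state}

We use continuous-mode operators with $[\hat a(t),\hat a^\dagger(t')]=\delta(t-t')$~\cite{Blow90}. Write $(f,g)=\int dt\,f^*g$ and $\hat a_f^\dagger=\int dt\,f(t)\hat a^\dagger(t)$. A coherent pulse $\coh$ has amplitude $\alpha(t)$, mean photon number $n_\alpha=(\alpha,\alpha)>0$ and normalised profile $\xi_0=\alpha/\sqrt{n_\alpha}$. Adding $m\ge1$ photons with fixed normalised profiles $\xi_1,\dots,\xi_m$ gives
\begin{equation}
\ket{\psi}=Z^{-1/2}\,\hat a^\dagger_{\xi_1}\cdots\hat a^\dagger_{\xi_m}\coh ,
\label{state}
\end{equation}
where $Z$ is the normalisation. The mismatch enters through
\begin{equation}
\sigma_j=(\xi_j,\alpha),\qquad G_{ij}=(\xi_i,\xi_j),\qquad s=\min_{j}|\sigma_j|^2 ,
\end{equation}
with $1\le i,j\le m$. Note that $|G_{ij}|\le1$ and $s\le n_\alpha$.

We say that the wavepackets have a \emph{common phase} if, for some function $\theta(t)$,
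\begin{equation}
\alpha(t)=|\alpha(t)|\e^{-\im\theta(t)},\qquad \xi_j(t)=|\xi_j(t)|\e^{-\im\theta(t)} .
\end{equation}
A constant phase in $\xi_j$ does not affect the state and is taken to have been removed. The envelopes are unrestricted, and $\sigma_j\ge0$ and $G_{ij}\ge0$. For $m=1$ and $\theta=\omega_0t$ this is the model of Ref.~\cite{Francis20}. For example, Gaussian envelopes $|\alpha|\propto\e^{-\Omega^2t^2}$ and $|\xi_j|\propto\e^{-\Omega_j^2(t+\tau_j)^2}$ give
\begin{equation}
\sigma_j^2=n_\alpha\frac{2\Omega\Omega_j}{\Omega^2+\Omega_j^2}
\exp\Big(-\frac{2\Omega^2\Omega_j^2\tau_j^2}{\Omega^2+\Omega_j^2}\Big).
\label{gauss}
\end{equation}
A relative detuning or chirp breaks the common phase. Formulas below hold for arbitrary profiles unless a common phase is stated.

\subsection{Sum over matchings}

Moving the displacement operator that creates $\coh$ to the left in Eq.~\eqref{state} shows that
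\begin{equation}
Z=Z(\bs)=\Big\|\prod_{j=1}^m\big(\hat a_{\xi_j}^\dagger+\sigma_j^*\big)\ket0\Big\|^2 .
\label{norm}
\end{equation}
We regard this as a function of $\bs=(\sigma_1,\dots,\sigma_m)$ at fixed $G$. To expand it, draw $m$ left vertices for the annihilation operators and $m$ right vertices for the creation operators. A matching $M$ is a set of left--right edges $(i,j)$, no two of which share a vertex. Let $\cU(M)$ be the set of uncovered vertices, or monomers. Wick's theorem gives
\begin{equation}
Z(\bs)=\sum_M\ \prod_{(i,j)\in M}G_{ij}\prod_{v\in\cU(M)}h_v ,
\label{match}
\end{equation}
where $h_v=\sigma_i$ for the left vertex $i$ and $h_v=\sigma_j^*$ for the right vertex $j$.

Every matching leaves the same number of monomers on each side. There is therefore a polynomial $W(z)=\sum_{k=0}^mW_kz^k$ such that
\begin{equation}
Z(\zeta\bs)=Z(\bs)\,W(|\zeta|^2)
\label{Wdef}
\end{equation}
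for all complex $\zeta$. The part of the vector in Eq.~\eqref{norm} that contains $m-k$ photons is homogeneous of degree $k$ in $\bs^*$, so its squared norm is $ZW_k$. Hence the $W_k$ are the probabilities of a random variable $K\in\{0,\dots,m\}$. Since $W(1)=1$, we can factorise
\begin{equation}
W(z)=\prod_{j=1}^m(1-p_j+p_jz).
\label{factor}
\end{equation}
A zero at $z=-r_j$ corresponds to $p_j=1/(1+r_j)$, and the remaining $p_j$ vanish if the degree is below $m$. Differentiating $\ln W$ at $z=1$ gives
\begin{equation}
\mu\equiv\E K=\sum_jp_j,\qquad \Var K=\sum_jp_j(1-p_j).
\label{Kmom}
\end{equation}

In general the $p_j$ are complex. For a common phase, however, Eq.~\eqref{match} has nonnegative weights, and the zeros of $W$ are real and negative by the Heilmann--Lieb theorem (see Appendix~\ref{app:zeros}). Thus
\begin{equation}
0\le p_j<1\qquad\text{(common phase)}.
\label{real}
\end{equation}

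A useful test case is that of \emph{separated photons}, which have a common phase and disjoint supports. Then $G$ is the identity, $Z=\prod_j(1+\sigma_j^2)$ and $p_j=\sigma_j^2/(1+\sigma_j^2)$. Any overlaps $\sigma_j\ge0$ with $\sum_j\sigma_j^2\le n_\alpha$ can be realised in this way, by taking $\alpha$ to be $\sum_j\sigma_j\xi_j$ plus a pulse on a further disjoint interval.

\subsection{Propagation}

As in Ref.~\cite{Francis20}, a waveguide is modelled as a beamsplitter with vacuum at its second port~\cite{Jeffers93}. Its power transmission $\eta\in(0,1]$ is taken to be constant over the pulse bandwidth, and the overall delay and phase shift are absorbed into the profiles. A normally ordered product of $k$ field operators then has its mean multiplied by $\eta^{k/2}$. In a photon number generating function this amounts to the replacement $z\to1-\eta+\eta z$.

\section{Photon Statistics}

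We first derive the distribution of the total photon number, and then use it to obtain the measured correlation functions of every order. We end the section by removing the assumption of a common phase.

\subsection{Photon number distribution}

Let $\hat n=\int dt\,\hat a^\dagger(t)\hat a(t)$. For $z>0$ we have $z^{\hat n/2}\hat a_\xi^\dagger=\sqrt z\,\hat a_\xi^\dagger z^{\hat n/2}$ and $z^{\hat n/2}\coh=\e^{n_\alpha(z-1)/2}\ket{\{\sqrt z\alpha\}}$. The squared norm of $z^{\hat n/2}\ket\psi$ is therefore $z^m\e^{n_\alpha(z-1)}W(z)$. Including loss, the generating function $H(z)=\sum_nP_nz^n$ is
\begin{equation}
H(z)=\e^{\eta n_\alpha(z-1)}\,(1-\eta+\eta z)^m\prod_{j=1}^m(1-\eta p_j+\eta p_jz).
\label{pgf}
\end{equation}
Combined with Eq.~\eqref{real}, this is our first result. \emph{For a common phase and any envelopes, the photon number is distributed as a sum of independent variables: a Poisson variable of mean $\eta n_\alpha$, $m$ Bernoulli variables of mean $\eta$, and $m$ Bernoulli variables of means $\eta p_j$.} Interference among the added photons only changes the values of the $p_j$. The passage from real zeros to Bernoulli variables is standard for matchings~\cite{Godsil81}.

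The mean and variance that follow from Eq.~\eqref{pgf} are
\begin{equation}
\av n=\eta\,(n_\alpha+m+\mu),\qquad
(\Delta n)^2=\av n-\eta^2\Big(m+\sum_jp_j^2\Big).
\label{meanvar}
\end{equation}
For a common phase, the variance thus lies below the mean by at least $\eta^2m$. For $m=1$ we recover the mean and the measured second-order correlation of Ref.~\cite{Francis20}. (The variance printed there has $1-p_1^2$ in place of $1+p_1^2$. The latter is the sign consistent with its correlation function.)

We can also find the worst case over all envelopes. Put $A=1+n_\alpha/m$ and $\bar p=\mu/m$. Real $p_j$ satisfy $\sum_jp_j^2\ge m\bar p^2$, so
\begin{equation}
\frac{(\Delta n)^2}{\av n}\le1-\eta\,\frac{1+\bar p^2}{A+\bar p}\le1-2\eta\big(\sqrt{1+A^2}-A\big).
\label{fano}
\end{equation}
The second inequality is an equality at $\bar p=\sqrt{1+A^2}-A$. If $n_\alpha\ge m$, separated photons can take any common value $p_j\le1/2$, including this one, and the bound is attained.

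\subsection{Correlation functions}

A detector that integrates over the pulse measures $g^{(k)}[0]=f_k/f_1^k$, where $f_k=H^{(k)}(1)$ is the $k$th factorial moment. For a common phase, Eq.~\eqref{meanvar} and the inequality $(A+\bar p)^2\le(1+A^2)(1+\bar p^2)$ give
\begin{equation}
g^{(2)}[0]=1-\frac{m+\sum_jp_j^2}{(n_\alpha+m+\mu)^2}\le1-\frac{m}{m^2+(n_\alpha+m)^2}.
\end{equation}
For $n_\alpha\ge m$ this is attained by separated photons with $p_j=1/A$.

For the higher orders, write $H=\e^{\eta n_\alpha z}Q(z)$, where $Q$ is a nonconstant real polynomial with only real zeros. Differentiating $H$ replaces $Q$ by $\eta n_\alpha Q+Q'$. This polynomial has the same degree, and its zeros are again real, because $Q'/Q$ has a nonzero imaginary part off the real axis. Every derivative $H^{(k-1)}$ is therefore of the same form. If $z_l$ are its zeros, then at any other real point
\begin{equation}
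\frac{d^2}{dz^2}\ln|H^{(k-1)}(z)|=-\sum_l\frac1{(z-z_l)^2}<0 .
\end{equation}
Setting $z=1$ and $z=0$ gives, for every $k\ge1$,
\begin{equation}
f_{k+1}f_{k-1}<f_k^2,\qquad (k+1)P_{k+1}P_{k-1}<kP_k^2 .
\label{allorders}
\end{equation}
The second inequality requires $P_{k-1}>0$, which holds for all $k$ when $\eta<1$. The first implies $f_{k+1}/f_k<f_1$, and hence
\begin{equation}
1>g^{(2)}[0]>g^{(3)}[0]>\cdots .
\end{equation}
Classical light obeys the reverse of both inequalities in Eq.~\eqref{allorders}~\cite{Lee90,Klyshko96}. \emph{A common-phase PAC state therefore violates the classical bounds at every order, for any number of photons, any envelopes and any nonzero transmission.}

Integration over the pulse is essential here. For $m=1$ and $y=|\xi_1(t)/\alpha(t)|$, the flux and coincidence rate of Ref.~\cite{Francis20} give
\begin{equation}
g^{(2)}(t,t)=1+\frac{y^2[2+y^2-2(\sigma_1+y)^2]}{[1+(\sigma_1+y)^2]^2},
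\end{equation}
which exceeds 1 when $\sigma_1<1$ and $y>0$ is small.

\subsection{Phase mismatch}

For arbitrary profiles Eq.~\eqref{real} may fail, but we still have $0\le K\le m$. This implies
\begin{equation}
\Var K\le\mu(m-\mu).
\label{crude}
\end{equation}
Using Eqs.~\eqref{Kmom} and \eqref{meanvar} and maximising over $\mu$, we obtain
\begin{equation}
(\Delta n)^2-\av n=\eta^2(\Var K-\mu-m)\le\frac{\eta^2}{4}\,(m^2-6m+1).
\label{five}
\end{equation}
The right-hand side is negative for $m\le5$ and positive for $m\ge6$.

To see that the bound cannot be lowered, take a normalised profile $\xi_\perp$ orthogonal to $\xi_0$, choose $0<s<n_\alpha$, and set
\begin{equation}
\xi_j=\sqrt\kappa\,\xi_0+\sqrt{1-\kappa}\;\e^{2\pi\im j/m}\,\xi_\perp,\qquad \kappa=s/n_\alpha .
\label{ring}
\end{equation}
Every overlap equals $\sqrt s$. As in the known construction of NOON states from single photons~\cite{Hofmann04}, the roots of unity cancel all mixed terms:
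\begin{equation}
\prod_{j=1}^m\hat a^\dagger_{\xi_j}=\big(\sqrt\kappa\,\hat a^\dagger_{\xi_0}\big)^m-\big(-\sqrt{1-\kappa}\,\hat a^\dagger_{\xi_\perp}\big)^m .
\end{equation}
The two terms produce orthogonal states. Since $\|\hat a_{\xi_0}^{\dagger m}\coh\|^2=m!L_m(-n_\alpha)$, with $L_m$ the Laguerre polynomial~\cite{Agarwal91}, we have $W(z)\propto\kappa^mL_m(-n_\alpha z)+(1-\kappa)^m$. Letting $n_\alpha\to\infty$ at fixed $s$ gives
\begin{equation}
W(z)\to1-q+qz^m,\qquad q=\frac{s^m}{s^m+m!}.
\label{twopoint}
\end{equation}
Any $q\in(0,1)$ can be reached. The choice $q=(m-1)/(2m)$ saturates Eq.~\eqref{five} in this limit. \emph{Thus every PAC state with $m\le5$ is sub-Poissonian, whereas super-Poissonian PAC states exist for every $m\ge6$.}

\section{Quadratures}

We next consider homodyne detection with a local oscillator of normalised profile $f$. It measures $\hat X_f=(\hat a_f+\hat a_f^\dagger)/2$. We write $R_f=4(\Delta X_f)^2$, so that squeezing means $R_f<1$. The quadrature of Ref.~\cite{Francis20} corresponds to an $f$ of constant modulus on a window of length $T$, and has variance $TR_f/4$.

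Let $\gamma_j=(\xi_j,f)$. For real $u$ we have $\e^{u\hat a_f}\hat a^\dagger_{\xi_j}=(\hat a^\dagger_{\xi_j}+u\gamma_j^*)\e^{u\hat a_f}$, and so
\begin{equation}
\bra\psi\e^{u\hat a_f^\dagger}\e^{u\hat a_f}\ket\psi=\e^{2u\,{\rm Re}(f,\alpha)}\,\frac{Z(\bs+u\bm\gamma)}{Z(\bs)} .
\end{equation}
The second logarithmic derivative at $u=0$ is the normally ordered variance of $2\hat X_f$. With loss included,
\begin{equation}
R_f=1+\eta\,\frac{d^2}{du^2}\ln Z(\bs+u\bm\gamma)\Big|_{u=0}.
\label{Rf}
\end{equation}
For a local oscillator matched to the coherent pulse, $f=\xi_0$, we write $R_f=R_0$. In this case $\bm\gamma=\bs/\sqrt{n_\alpha}$, and Eqs.~\eqref{Wdef}--\eqref{Kmom} give
\begin{equation}
R_0=1-\frac{2\eta}{n_\alpha}\sum_jp_j(2p_j-1)=1-\frac{2\eta}{n_\alpha}\,(\mu-2\Var K).
\label{R0}
\end{equation}
For $m=1$ this is below 1 exactly when $s>1$, in agreement with Ref.~\cite{Francis20}. For larger $m$ the sum cannot be controlled term by term. Even with perfect overlap, where $W\propto L_m(-n_\alpha z)$, the $r_j$ have average $m/n_\alpha$, so some $p_j$ are below $1/2$ once $m>n_\alpha$.

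We therefore return to the sum over matchings. Assume a common phase and $s>1$. Let the local oscillator be \emph{in phase}, meaning that $f\e^{\im\theta}$ is real, though not necessarily positive. Dividing Eq.~\eqref{match} by $\prod_j\sigma_j^2$ defines a probability distribution on matchings,
\begin{equation}
{\rm Prob}(M)\propto\prod_{e\in M}w_e,\qquad 0\le w_{(i,j)}=\frac{G_{ij}}{\sigma_i\sigma_j}\le\frac1s<1 ,
\label{gibbs}
\end{equation}
under which $m-|M|$ is distributed as $K$. Assign the real number $c_v=\gamma_j/\sigma_j$ to both vertices labelled $j$. Then $Z(\bs+u\bm\gamma)/Z(\bs)=\E\prod_{v\in\cU}(1+uc_v)$, and Eq.~\eqref{Rf} becomes
\begin{equation}
R_f=1-\eta\,(S_1-\Var\Phi),\qquad \Phi=\sum_{v\in\cU}c_v,\qquad S_1=\E\sum_{v\in\cU}c_v^2 .
\end{equation}
Squeezing is thus the statement that $\Var\Phi<S_1$. The monomer covariance bounds known for arbitrary weights give $\Var\Phi\le2S_1$~\cite{Alimohammadi21,Hajiaghayi26}, which is too weak by a factor of two. In Appendix~\ref{app:var} we show that weights below 1 give
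\begin{equation}
\Var\Phi\le\frac{S_1S_2}{S_1+S_2},\qquad S_2=\E\sum_{e=\{v,v'\}\in M}\frac{(c_v+c_{v'})^2}{1-w_e},
\label{harmonic}
\end{equation}
whenever $S_1>0$. The empty matching has positive probability, so $S_1>0$ if any $\gamma_j$ is nonzero. It follows that
\begin{equation}
R_f\le1-\eta\,\frac{S_1^2}{S_1+S_2}<1 .
\label{squeezed}
\end{equation}
This is our second result. \emph{For a common phase and $s>1$, the state is squeezed for every in-phase local oscillator that overlaps at least one added photon, whatever the number of photons and their mutual overlaps.} For Gaussian pulses of equal bandwidth and $n_\alpha>1$, Eq.~\eqref{gauss} shows that it is enough for each delay to satisfy $\Omega|\tau_j|<\sqrt{\ln n_\alpha}$.

The threshold is sharp for every $m$. For separated photons with all $\sigma_j=1$, Eq.~\eqref{Rf} gives $R_f=1+\eta\sum_j({\rm Im}\,\gamma_j)^2$ for arbitrary $f$, so no quadrature is squeezed.

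For $f=\xi_0$ the bound can be expressed through $s$ alone. Now $c_v=n_\alpha^{-1/2}$, and
\begin{equation}
S_1=\frac{2\mu}{n_\alpha},\qquad S_2\le\frac{4s(m-\mu)}{n_\alpha(s-1)} .
\end{equation}
The probability that an edge $e$ is present is $w_e$ times the probability that both of its ends are monomers. Summing over the edges gives $m-\mu\le\E K^2/s$. By Eqs.~\eqref{Kmom} and \eqref{real}, $\Var K\le\mu-\mu^2/m$. With $b=1-1/m$, we therefore have
\begin{equation}
s(m-\mu)\le\mu+b\mu^2 .
\label{quadr}
\end{equation}
Inserting this into the bound on $S_2$ yields
\begin{equation}
\frac{S_1^2}{S_1+S_2}\ge\frac{s-1}{n_\alpha}\,\frac{2\mu}{s+1+2b\mu},
\end{equation}
and the right-hand side increases with $\mu$. Solving Eq.~\eqref{quadr} gives $\mu\ge\mu_*=2ms/(D+s+1)$, where $D=[(s+1)^2+4(m-1)s]^{1/2}=s+1+2b\mu_*$. We arrive at
\begin{equation}
R_0\le1-\eta\,\frac{s-1}{n_\alpha}\;\frac{4ms}{D(D+s+1)} .
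\label{explicit}
\end{equation}

For $m=1$ this is an equality. As $m\to\infty$ the last factor tends to 1, so the bound tends to $1-\eta\kappa+\eta/n_\alpha$, where $\kappa=s/n_\alpha$ is the worst mode-matching efficiency. Little more is possible. If all photons share one profile of efficiency $\kappa$, the modes orthogonal to it stay coherent and supply a fraction $1-\kappa$ of vacuum noise, so that $R_0\ge1-\eta\kappa$. For many added photons, the worst envelope mismatch therefore costs the same as an extra transmission factor $\kappa$, to within $\eta/n_\alpha$.

Finally, we allow arbitrary phases. For the profiles in Eq.~\eqref{ring}, the limit in Eq.~\eqref{twopoint} gives
\begin{equation}
\mu-2\Var K\to mq\,[1-2m(1-q)].
\label{ringR}
\end{equation}
Hence $R_0>1$ for large $n_\alpha$ whenever $s^m<(2m-1)\,m!$, and in particular at $s=m/\e$. In the other direction, Appendix~\ref{app:zeros} shows that $|r_j|<4m/s$ for any profiles with $s>0$. If $s\ge8m$, then $|r_j|<1/2$ and $|\arg(1\pm r_j)|<\pi/6$. Each term
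\begin{equation}
p_j(2p_j-1)=\frac{1-r_j}{(1+r_j)^2}
\end{equation}
then has a positive real part, and Eq.~\eqref{R0} gives $R_0<1$. \emph{For arbitrary phases, the threshold in $s$ above which $R_0<1$ is guaranteed lies between $m/\e$ and $8m$.} When $s\ge8m$ we also have ${\rm Re}\,p_j^2>0$, so the state is sub-Poissonian by Eq.~\eqref{meanvar}.

\section{Fidelity}

We now relate squeezing to the fidelity $F=|\langle\psi_0|\psi\rangle|^2$ of the state before loss, where $\ket{\psi_0}\propto\hat a_{\xi_0}^{\dagger m}\coh$ is the ideal PAC state. Split each $\hat a^\dagger_{\xi_j}$ into $(\sigma_j^*/\sqrt{n_\alpha})\,\hat a^\dagger_{\xi_0}$ and a part orthogonal to $\xi_0$. The orthogonal parts do not contribute to the overlap, because $\ket{\psi_0}$ has no photons in those modes. Using $W_m=\prod_j|\sigma_j|^2/Z$, we find
\begin{equation}
F=\Lambda_mW_m=\Lambda_m\prod_{j=1}^mp_j,\qquad \Lambda_m=\frac{m!\,L_m(-n_\alpha)}{n_\alpha^m}.
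\label{fid}
\end{equation}
For $m=1$ this is the fidelity found in Ref.~\cite{Francis20}.

Equations~\eqref{R0} and \eqref{fid} involve the same numbers $p_j$. For a common phase they are nonnegative, so their arithmetic mean $\bar p$ is at least their geometric mean $\nu=(F/\Lambda_m)^{1/m}$. Also, $\sum_jp_j(2p_j-1)\ge m\bar p(2\bar p-1)$, and the right-hand side increases for $\bar p\ge1/2$. For $\nu\ge1/2$ we obtain
\begin{equation}
R_0\le1-\frac{2\eta m}{n_\alpha}\,\nu(2\nu-1),
\label{fidR}
\end{equation}
with equality for separated photons of equal overlap. This is our third result. \emph{A common-phase PAC state is squeezed whenever $F>2^{-m}\Lambda_m$.} The threshold is sharp for all $n_\alpha\ge m$, since the unsqueezed state with separated photons and $\sigma_j=1$ has exactly this fidelity. For $m=1$ and $n_\alpha=3$ it equals $2/3$, which accounts for the disappearance of squeezing near $F\simeq0.7$ noted in Ref.~\cite{Francis20}. For a bright pulse it tends to $2^{-m}$.

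Arbitrary phases require a much higher fidelity. We have $m-\mu\le m(1-W_m)$, and Eq.~\eqref{crude} then gives
\begin{equation}
\mu-2\Var K\ge\mu\,[1-2m(1-F/\Lambda_m)].
\end{equation}
\emph{Any PAC state with $F>(1-\frac1{2m})\Lambda_m$ therefore has $R_0<1$.} The constant $1-\frac1{2m}$ cannot be reduced. For the profiles in Eq.~\eqref{ring} we have $F/\Lambda_m\to q$, and the limit in Eq.~\eqref{ringR} is negative for every $0<q<1-\frac1{2m}$.

\section{Conclusion}

We have determined how mode mismatch and loss affect a coherent pulse with any number of added photons. Errors in timing, duration and envelope shape never remove the sub-Poissonian character of the state, at any order. They also preserve squeezing as long as each photon passes the single-photon threshold, so this tolerance does not tighten as photons are added. Equations~\eqref{explicit} and \eqref{fidR} bound the remaining noise in terms of the worst overlap and the fidelity. They apply directly to displacement sensing, where $R_0$ is the variance of the homodyne estimate relative to that for a coherent probe.

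Errors in the temporal phase are more harmful. They can make the state super-Poissonian from six photons onwards, and they force the squeezing threshold to grow linearly with $m$.

Our results concern fixed profiles and frequency-independent loss. Shot-to-shot jitter produces mixtures of the states studied here and needs a separate analysis. The best constant in the linear threshold also remains open, as does the question of whether $s\ge1$ and a common phase imply $g^{(2)}(t,t)\le1$ for every $m$.

\appendix

\section{Zeros of the generating polynomial}
\label{app:zeros}

The arguments in this appendix follow Heilmann and Lieb~\cite{HL72}. For a set $\Gamma$ of vertices, let $Z_\Gamma$ be the sum in Eq.~\eqref{match} restricted to $\Gamma$, with arbitrary complex monomer weights $h_v$ and $Z_\emptyset=1$. A vertex $v\in\Gamma$ is either a monomer or matched to some $v'\in\Gamma$ on the opposite side. Writing $G_{vv'}$ for the weight of that edge, we have $Z_\Gamma=h_vZ_{\Gamma-v}+\sum_{v'}G_{vv'}Z_{\Gamma-v-v'}$. Provided the sums for smaller sets are nonzero, the ratio $\rho_\Gamma(v)=Z_\Gamma/Z_{\Gamma-v}$ satisfies
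\begin{equation}
\rho_\Gamma(v)=h_v+\sum_{v'}\frac{G_{vv'}}{\rho_{\Gamma-v}(v')} .
\label{rec}
\end{equation}
We take $h_v=\sqrt z\,\sigma_i$ on the left and $h_v=\sqrt z\,\sigma_j^*$ on the right. The sum over the full vertex set is then $Z(\bs)W(z)$.

\subsection{Common phase}

Suppose first that all $\sigma_j>0$. For $z\notin(-\infty,0]$, the principal square root gives ${\rm Re}\,h_v>0$. Since $G_{vv'}\ge0$, induction on the size of $\Gamma$ in Eq.~\eqref{rec} shows that ${\rm Re}\,\rho_\Gamma(v)>0$ and $Z_\Gamma\ne0$. Thus $W(z)\ne0$.

If some $\sigma_j$ vanish, replace each $\sigma_j$ by $\sigma_j+\epsilon$ and let $\epsilon\to0^+$. The limiting polynomial is nonzero at $z=1$, so by Hurwitz's theorem it has no zeros outside $(-\infty,0]$. Finally, $ZW(0)$ is the permanent of $G$, which is at least 1. All zeros are therefore negative, which proves Eq.~\eqref{real}.

\subsection{Arbitrary phases}

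Let $s>0$, so that $W$ has degree $m$. If $|z|\ge4m/s$, then $|h_v|\ge2\sqrt m$. The sum in Eq.~\eqref{rec} has at most $m$ terms, each with $|G_{vv'}|\le1$. Induction gives $|\rho_\Gamma(v)|\ge2\sqrt m-m/\sqrt m=\sqrt m$, and hence $W(z)\ne0$. All zeros therefore satisfy $|r_j|<4m/s$.

\section{Monomer fluctuations}
\label{app:var}

Here we prove Eq.~\eqref{harmonic}. Edges of zero weight are deleted, and the proof applies to any finite simple graph with $0<w_e<1$. We use the Bochner identity for a process that adds and removes edges~\cite{Boudou06}, together with the duality argument by which Chen and Wang derive a discrete Brascamp--Lieb inequality~\cite{ChenWang26}. The role of unit weight for matchings was identified in the study of mixing times in Ref.~\cite{Chen25}. The step specific to our problem is to keep the term $V_1$ below, which is the one that controls the monomers.

Let $\cA=\cA(M)$ be the set of edges with both ends in $\cU(M)$. For $e\in\cA$ we have ${\rm Prob}(M+e)=w_e\,{\rm Prob}(M)$. Any function $\chi$ therefore satisfies
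\begin{equation}
\E\sum_{e\in M}\chi(M-e,e)=\E\sum_{e\in\cA}w_e\,\chi(M,e).
\label{balance}
\end{equation}
For a real function $g$ of the matching and $e\in\cA$, write $g_e(M)=g(M+e)-g(M)$. Define
\begin{equation}
\cL g=J_--J_+,\qquad J_-=\sum_{e\in M}g_e(M-e),\qquad J_+=\sum_{e\in\cA}w_eg_e(M).
\end{equation}
By Eq.~\eqref{balance}, for any real function $\Psi$,
\begin{equation}
\E[\Psi\,\cL g]=\E\sum_{e\in\cA}w_e\Psi_eg_e .
\label{dirichlet}
\end{equation}
Thus $\cL$ is symmetric. Its kernel consists of the constants, since every matching can be reached from the empty one by adding edges. The space of functions is finite-dimensional, so we can choose $g$ with $\cL g=\Phi-\E\Phi$. We now evaluate $V=\Var\Phi$ in two ways.

First, $V=\E(\cL g)^2$. Let $\sum'$ run over ordered pairs of vertex-disjoint edges $e,e'\in\cA$. For such a pair set $g_{ee'}=g_e(M+e')-g_e(M)$, which is symmetric in $e$ and $e'$. Applying Eq.~\eqref{balance} once for each removed edge gives
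\begin{align}
\E J_-^2&=\E\Big[\sum_{e\in\cA}w_eg_e^2+{\sum}'w_ew_{e'}(g_e+g_{ee'})(g_{e'}+g_{ee'})\Big],\\
\E J_-J_+&=\E\,{\sum}'w_ew_{e'}\,g_e(g_{e'}+g_{ee'}).
\end{align}
For $v\in\cU$ put $Y_v=\sum_{e\in\cA,\,e\ni v}w_eg_e$. In $\sum_vY_v^2$, each ordered pair of distinct edges that meet is counted once, and each edge is paired with itself twice. Therefore
\begin{equation}
J_+^2={\sum}'w_ew_{e'}g_eg_{e'}+\sum_{v\in\cU}Y_v^2-\sum_{e\in\cA}w_e^2g_e^2 .
\end{equation}
In $\E(J_--J_+)^2$ the primed sums combine, by symmetry, to $\E\sum'w_ew_{e'}g_{ee'}^2\ge0$. Dropping this term leaves
\begin{equation}
V\ge V_1+V_2,\qquad V_1=\E\sum_{v\in\cU}Y_v^2,\qquad V_2=\E\sum_{e\in\cA}w_e(1-w_e)g_e^2 .
\label{bochner}
\end{equation}

Second, $V=\E[\Phi\,\cL g]$. Adding the edge $e=\{v,v'\}$ changes $\Phi$ by $-(c_v+c_{v'})$, so Eq.~\eqref{dirichlet} gives
\begin{equation}
V=-\E\sum_{e=\{v,v'\}\in\cA}w_e(c_v+c_{v'})g_e=-\E\sum_{v\in\cU}c_vY_v .
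\end{equation}
The Cauchy--Schwarz inequality applied to the last expression gives $V^2\le S_1V_1$. Applied to the middle expression, it gives
\begin{equation}
V^2\le V_2\;\E\sum_{e=\{v,v'\}\in\cA}\frac{w_e(c_v+c_{v'})^2}{1-w_e}=S_2V_2 ,
\end{equation}
where we used $w_e<1$ and Eq.~\eqref{balance}. Combining these two bounds with Eq.~\eqref{bochner},
\begin{equation}
(S_1+S_2)V^2\le S_1S_2(V_1+V_2)\le S_1S_2V .
\end{equation}
This proves Eq.~\eqref{harmonic}.

\end{document}
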